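\documentclass[12pt]{amsart}

\usepackage[matrix,arrow]{xy}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbf S}
\newcommand{\V}{\mathscr V}
\newcommand{\M}{\mathscr M}
\newcommand{\cP}{\mathscr P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\uku}{\underline{\mathrm{ku}}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\B}{\mathrm B}
\newcommand{\lra}{\longrightarrow}
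\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[The $p$-local stable Adams conjecture]{The $p$-local stable Adams conjecture without \'etale homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, at every prime, of the $p$-local stable Adams conjecture in the form established by Bhattacharya and Kitchloo. It uses neither \'etale homotopy theory nor algebraic K-theory. The Adams operation is realized on a category of $p$-toral groups, and the required homotopy comes from an augmentation of a commutative ring spectrum with two cells.
\end{abstract}

\maketitle
\tableofcontents

\section{Discussion of earlier proofs and Introduction.}

\noindent
We start with the statement. Fix a prime $p$ and form the following pullbacks along the zeroth Postnikov truncations:
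\[ \uku_{(p)} = \ku_{(p)} \times_{\mathrm H\Z_{(p)}} \mathrm H\Z, \qquad \pic^{ev}\bS_{(p)} = \pic \bS_{(p)} \times_{\mathrm H\Z} \mathrm H(2\Z). \]
The zeroth space of the first is $\Z\times \BU_{(p)}$. That of the second is the space $\Pic^{ev}\bS_{(p)}$ of even-dimensional $p$-local sphere spectra.

\begin{thm*}[see Theorem \ref{main}]
Let $q\neq p$ be a prime. The $J$-homomorphism $\Z\times \BU_{(p)} \to \Pic^{ev}\bS_{(p)}$ underlies a map of spectra
\[ \underline J : \uku_{(p)} \lra \pic^{ev}\bS_{(p)} \]
with $\underline J\circ\psi^q \simeq \underline J$. This map extends canonically to a map $\underline J_q$ on the homotopy coequalizer $\uku_{h\psi^q}$ of $\psi^q$ and the identity. The extension takes a generator of $\pi_1\uku_{h\psi^q}=\Z$ to $q\in \Z_{(p)}^\times=\pi_1\pic^{ev}\bS_{(p)}$.
\end{thm*}

\noindent
This is the main theorem of Bhattacharya and Kitchloo \cite{BhK}. As in their article, an automorphism of the field $\C$ is fixed at the outset, and ``canonical'' means that the construction involves no further choice.

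\medskip
\noindent
The stable Adams conjecture was announced in \cite{FS} and treated by Friedlander in \cite{F1}. Errors were later found in that treatment, and corrected proofs are given in \cite{BhK} and \cite{F2}. Both use rigid \'etale homotopy types of simplicial schemes and a classification theory for fibrations of $\Gamma$-spaces. There is also a motivic proof \cite[Section 4]{BBX}. The shortest argument we know is Clausen's \cite[Lemma 2.2]{C}, which shows that the $p$-completed $J$-homomorphism on the algebraic K-theory $\mathrm K(\C)$ is invariant under field automorphisms. It is brief because it quotes two deep results. One is the comparison between the \'etale and the classical homotopy type of a complex variety. The other, needed to reach topological K-theory, is Suslin's equivalence $\mathrm K(\C)^\wedge_p\simeq \ku^\wedge_p$ \cite{Sus}.

\medskip
\noindent
The simplification offered here is that none of this machinery is needed. Apart from standard facts about Lie groups, ring spectra and $\KU$, we import one result, and it belongs to the theory of compact transformation groups: $\U(n)$ acts on a mod $p$ acyclic complex with suitable $p$-toral isotropy groups (Theorem \ref{JMO}).

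\bigskip
\noindent
{\bf Summary of the key ideas:}

\noindent
The functor $V\mapsto S^V$ on $\coprod_n \BU(n)$ takes sums to smash products and carries a multiplicative Euler class $S^0\to S^V$. We call such a structure an Euler functor. Keeping track of the Euler class splits the proof into two independent steps.

\smallskip
\noindent
The first step produces an Euler functor for $J\circ\psi^q$. Pairs consisting of a vector space and a self-centralizing $p$-toral group of automorphisms form a permutative category with no topology. Its nerve has the mod $p$ homology of $\coprod_n\BU(n)$ (Theorem \ref{model}). Field automorphisms act on this category, so $\psi^q$ is realized by an $E_\infty$ self-map of $\coprod_n \BU(n)^\wedge_p$.

\smallskip
\noindent
The second step shows that an Euler functor $F$ is equivalent to $V\mapsto S^V$ as soon as this holds on lines and $F$ is invariant under complex conjugation (Theorem \ref{recognition}). Maps $S^V\to F(V)$, with all their coherences, are the same as ring maps from a certain ring spectrum $B$ to the sphere. Because $\U(n)$ is transitive on the unit sphere, $B$ has only two cells, and it resembles the ring of functions on a circle. Conjugation acts as a reflection of this circle, and a fixed point of the reflection gives the ring map we need.

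\bigskip
\noindent
{\bf General remarks:}

\noindent
Section \ref{review} fixes notation. Sections \ref{toral} and \ref{twocell} carry out the two steps, and Section \ref{final} deduces the theorem. The fixed point argument takes one more step when $p=2$, which is supplied in the appendix.

\bigskip
\noindent
{\bf Sources of the ideas:}

\noindent
The plan is a coherent version of Sullivan's proof of the classical conjecture \cite{Sul}, which combines automorphisms of $\C$ with the observation that $\BU(n-1)\to\BU(n)$ is the universal sphere bundle. The category in Section \ref{toral} is a variant of the linking systems of Broto, Levi and Oliver \cite{BLO}, and we analyze it by the methods of \cite{JMO} and \cite{D}. Unstable Adams operations on a single linking system are studied in \cite{JLL}. The cofiber sequence in Lemma \ref{ring} is a basic one in Weiss's calculus \cite{W}, and the universal property used there is that of Thom spectra \cite{AB}. Lemma \ref{augment} uses Rognes's notion of a Galois extension \cite{R}, and its Artin--Schreier step is suggested by Mandell's work \cite{Ma}. Rigidity statements such as Lemma \ref{rigid} go back to \cite{MST}. We have not seen the two-cell ring, or Theorem \ref{recognition}, elsewhere.

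\section{Review of monoidal functors and Euler classes.}\label{review}

\noindent
We use the language of $\infty$-categories \cite{Lu}, so an $E_\infty$-space is a symmetric monoidal $\infty$-groupoid. Outside Section \ref{final}, all spectra, smash products and colimits of spectra are $p$-completed. The unit is $\bS_p$, and $\Pic^{ev}\bS_p=\Omega^\infty\pic^{ev}\bS_p$ is the $E_\infty$-space of spectra equivalent to an even suspension of $\bS_p$. A \emph{ring} is an $E_\infty$-ring. For a space $X$ and a ring $A$, we write $C(X;A)$ for the ring of maps from $X$ to $A$, and $C(X)$ for $C(X;\bS_p)$.

\smallskip
\noindent
The symbol $H_*$ means homology with coefficients in $\F_p$, and a \emph{mod $p$ equivalence} is a map inducing an isomorphism on $H_*$. Such a map between bounded below $p$-complete spectra is an equivalence.

\begin{defn}[The $E_\infty$-space $\V$]
Let
\[ \V=\coprod_{n\geq 0}\BU(n)\simeq\coprod_{n\geq0}\B\GL_n(\C) \]
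be the $E_\infty$-space of finite dimensional Hermitian vector spaces under direct sum. Its group completion is $\ku$. Let $D:\V\to\V$ be conjugation, $V\mapsto\overline V$. On $\GL_n(\C)$ we model $D$ by the inverse transpose. We put $T=\U(1)$ and let $L$ be the tautological line bundle on $\B T\subset\V$.
\end{defn}

\begin{defn}[Euler functors]
Let $\cP$ be the $E_\infty$-space, under smash product, of pairs $(X,e)$ with $X\simeq\Sigma^{2n}\bS_p$ for some $n\geq0$ and $e:\bS_p\to X$ any map. An \emph{Euler functor} is an $E_\infty$-map $\V\to\cP$. Equivalently, it is a symmetric monoidal functor $F$ from $\V$ to such spectra, together with a symmetric monoidal transformation $e:\cO\to F$, where $\cO$ is the constant functor with value $\bS_p$. A \emph{self-conjugate} Euler functor is one equipped with an equivalence of Euler functors $F\circ D\simeq F$.
\end{defn}

\begin{example}[The Euler functor $\cJ$]
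Let $\cJ(V)=S^V$ be the suspension spectrum of the one-point compactification of $V$, with $e$ given by the origin. It is self-conjugate, since $V$ and $\overline V$ have the same underlying real vector space. We call an Euler functor \emph{standard on lines} if its restriction $\B T\to\cP$ is homotopic to that of $\cJ$.
\end{example}

\begin{lemma}\label{degree}
A map $S^L\to S^{L^{\otimes k}}$ of local systems of spectra on $\B T$ that commutes with $e$ has degree $k$ on each fiber.
\end{lemma}

\begin{proof}
If the degree is $m\in\Z_p$, then the Thom class of $L^{\otimes k}$ pulls back to $m$ times that of $L$. Restricting along $e$ gives $k\,c_1(L)=m\,c_1(L)$ in $H^2(\B T;\Z_p)\cong\Z_p$.
\end{proof}

\begin{lemma}\label{extend}
Let $X\to X'$ be a mod $p$ equivalence of $E_\infty$-spaces whose components are simply connected. Let $Y$ be an $E_\infty$-space whose components have $p$-complete universal covers. Then restriction $\Map(X',Y)\to\Map(X,Y)$ is an equivalence, both for maps of spaces and for $E_\infty$-maps.
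\end{lemma}

\begin{proof}
A based map from a simply connected space to $Y$ is the same as a based map to the universal cover, and the latter is local for mod $p$ equivalences. Letting the image of the basepoint vary, one component of $X$ at a time, proves the claim for maps of spaces. The same argument applies to each power $X^k\to (X')^k$. The space of $E_\infty$-maps is naturally a limit of spaces $\Map(X^k,Y^l)$, so the second claim follows.
\end{proof}

\begin{remark}
The lemma applies to $Y=\Z\times\BU^\wedge_p$. It applies to $\Pic^{ev}\bS_{(p)}$ and $\Pic^{ev}\bS_p$, whose homotopy groups in degrees $\geq2$ are finite $p$-groups. It also applies to $\cP$. Indeed, the nonempty fibers of $\cP\to\Pic^{ev}\bS_p$ are the spaces $\Omega^\infty\Sigma^{2n}\bS_p$, so the long exact sequence shows that $\pi_i\cP$ is Ext-$p$-complete for $i\geq2$.
\end{remark}

\section{From $p$-toral groups to an unstable Adams operation.}\label{toral}

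\noindent
In this section we replace $\V$ by the nerve of an ordinary category on which field automorphisms act. A compact Lie group is \emph{$p$-toral} if its identity component is a torus and its component group is a $p$-group. We use the same term for Zariski closed subgroups of $\GL_n(\C)$, with algebraic tori in place of compact ones. A superscript $\delta$ indicates the discrete topology.

\smallskip
\noindent
We need the following result of Jackowski, McClure and Oliver, from which they derive their decomposition of classifying spaces.

\begin{thm}[{\cite[Section 2]{JMO}}]\label{JMO}
There is a finite dimensional $\F_p$-acyclic $\U(n)$-CW complex with finitely many orbit types, each of whose isotropy groups $Q$ is $p$-toral and has finite Weyl group $N_{\U(n)}(Q)/Q$.
\end{thm}

\noindent
(Their isotropy groups are $p$-stubborn, which is a stronger condition.)

\begin{defn}[The permutative category $\M$]
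Let $\mathscr C_n$ be the poset of Zariski closed $p$-toral subgroups $P\subseteq\GL_n(\C)$ that contain their own centralizer. The category $\M_n$ has the members of $\mathscr C_n$ as objects. A morphism $P\to P'$ is an element $g\in\GL_n(\C)$ with $gPg^{-1}\subseteq P'$. Put $\M=\coprod_{n\geq0}\M_n$.

Every member of $\mathscr C_n$ contains the scalars. Hence, for $P\in\mathscr C_m$ and $P'\in\mathscr C_n$, the centralizer of $P\times P'$ is block diagonal, and so $P\times P'\in\mathscr C_{m+n}$. Block sum and the block permutation matrices therefore make $\M$ a permutative category. Forgetting $P$ defines an $E_\infty$-map $u:|\M|\to\V$ on its nerve.
\end{defn}

\begin{thm}\label{model}
The map $u:|\M|\to\V$ is a mod $p$ equivalence.
\end{thm}

\begin{proof}
Fix $n$, and write $G=\GL_n(\C)$ and $K=\U(n)$. Let $\mathscr R$ be the category of $G$-sets $G/P$ with $P\in\mathscr C_n$. Put
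\[ E=\hocolim_{\mathscr R}\,G/P,\qquad E^\delta=\hocolim_{\mathscr R}\,(G/P)^\delta. \]

\smallskip
\noindent
{\bf Step 1: it suffices to show that $E$ is $\F_p$-acyclic.}
The space $E^\delta$ is the nerve of the category of orbits in $\mathscr R$ with a marked point. Taking the stabilizer of the point is a $G^\delta$-equivariant equivalence from this category to $\mathscr C_n$. Since $|\M_n|$ is the homotopy orbit space $|\mathscr C_n|_{hG^\delta}$, the map $u$ is identified with the composite
\[ (E^\delta)_{hG^\delta}\lra E_{hG}\lra \B G. \]
The first arrow is a homotopy colimit of maps $\B P^\delta\to\B P$. By the exponential sequence of the torus $P^0$, the homotopy fiber of such a map is the classifying space of the discrete additive group $\mathrm{Lie}(P)$. This group is a rational vector space, so the first arrow is a mod $p$ equivalence. The second arrow has fiber $E$.

\smallskip
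\noindent
{\bf Step 2: passage to compact groups.}
Let $Q\subseteq K$ be closed, with Lie algebra $\mathfrak q\subseteq\mathfrak k$ and Zariski closure $Q_\C\subseteq G$. Its Weyl group is finite exactly when $(\mathfrak k/\mathfrak q)^Q=0$, that is, when $\mathfrak k^Q\subseteq\mathfrak q$. Centralizers in $G$ are unit groups of complex algebras, hence connected. So this condition says that $Q_\C$ contains its centralizer.

Let $\mathscr R_K$ be the category of orbits $K/Q$, where $Q$ is $p$-toral with finite Weyl group. Then $K/Q\mapsto G/Q_\C$ is a functor $\mathscr R_K\to\mathscr R$. It is essentially surjective, because a maximal compact subgroup of $P\in\mathscr C_n$ is Zariski dense in $P$ and is conjugate into $K$.

The polar decomposition of $G/Q_\C$ identifies it $K$-equivariantly with the tangent bundle of $K/Q$ \cite{Mo}. For two objects $K/Q$ and $K/Q'$ of $\mathscr R_K$, the $Q$-fixed tangent vectors at a point of $(K/Q')^Q$ form a quotient of $(\mathfrak k/\mathfrak q)^Q=0$. Therefore $(K/Q')^Q$ is finite, and
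\[ (K/Q')^Q=(G/Q'_\C)^Q=(G/Q'_\C)^{Q_\C}. \]
Thus $\mathscr R_K$ has discrete morphism spaces and $\mathscr R_K\to\mathscr R$ is an equivalence. Each zero section $K/Q\to G/Q_\C$ is a homotopy equivalence, so $E\simeq\hocolim_{\mathscr R_K}K/Q$.

\smallskip
\noindent
{\bf Step 3: Smith theory.}
Let $Y$ be the complex of Theorem \ref{JMO}. Form the bar construction $\mathrm{Bar}(Y)$ whose space of $k$-simplices is
\[ \coprod_{K/Q_0\to\cdots\to K/Q_k} K/Q_0\times Y^{Q_k}, \]
with the chains taken in $\mathscr R_K$. Evaluation and projection give maps
\[ Y\longleftarrow \mathrm{Bar}(Y)\lra\hocolim_{\mathscr R_K}K/Q. \]
The left map is an equivalence when $Y$ is replaced by an orbit in $\mathscr R_K$, by the Yoneda lemma. It is then an equivalence for $Y$, by induction over the skeleta.

For $p$-toral $Q$, the space $Y^Q$ is $\F_p$-acyclic. Indeed, only finitely many isotropy groups occur for the torus $Q^0$, so $Y^{Q^0}$ is the fixed set of a finite $p$-subgroup of $Q^0$. Smith's theorem applies first to this subgroup and then to $Q/Q^0$. Hence the right map is a mod $p$ equivalence, and $E$ is $\F_p$-acyclic.
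\end{proof}

\noindent
From now on, fix a prime $q\neq p$ and an automorphism $\sigma$ of $\C$ with $\sigma(\zeta)=\zeta^q$ for every $\zeta$ in the group $\mu_{p^\infty}$ of $p$-power roots of unity. It exists because automorphisms of $\mathbb Q(\mu_{p^\infty})$ extend to $\C$. The extension of Frobenius fixed in \cite{BhK} is an example. Let
\[ \iota:\V\lra\widehat\V=\coprod_{n\geq0}\BU(n)^\wedge_p \]
be the localization with respect to mod $p$ homology \cite{Bo}. This localization preserves finite products, so $\iota$ is an $E_\infty$-map and $D$ induces an $E_\infty$ self-map $\widehat D$ of $\widehat\V$.

\begin{cor}\label{psi}
The automorphism $\sigma$ determines an $E_\infty$-map $\psi:\widehat\V\to\widehat\V$ and a homotopy of $E_\infty$-maps $\psi\widehat D\simeq\widehat D\psi$. On $\B T^\wedge_p$, the map $\psi$ is the completion of $L\mapsto L^{\otimes q}$.
\end{cor}

\begin{proof}
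Applying $\sigma$ to matrix entries preserves the Zariski topology, tori, centralizers, block sums and permutation matrices. So does the inverse transpose. They define two commuting automorphisms of the permutative category $\M$, and the second covers $D$. By Theorem \ref{model} the localization of $|\M|$ is $\widehat\V$, which gives $\psi$ and the homotopy.

Finally, $|\M_1|=\B(\C^\times)^\delta$. The inclusion of $\B\mu_{p^\infty}$ is a mod $p$ equivalence, since $\C^\times/\mu_{p^\infty}$ is uniquely $p$-divisible. On $\mu_{p^\infty}$, the map $\sigma$ is the $q$-th power.
\end{proof}

\section{A ring with two cells and the recognition of $J$.}\label{twocell}

\noindent
In this section we characterize $\cJ$ among Euler functors. Let $\mathscr D$ be the category of functors from $\V$ to spectra, with the Day convolution $\circledast$. We use two standard facts about it \cite[Sections 2.2.6 and 4.8.1]{Lu}. Commutative algebras in $\mathscr D$ are lax symmetric monoidal functors. Colimit preserving symmetric monoidal functors from $\mathscr D$ to spectra correspond to symmetric monoidal functors on $\V^{op}$, by restriction along $U\mapsto\Sigma^\infty_+\Map_\V(U,-)$.

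\smallskip
\noindent
In particular, an Euler functor $F$ is a commutative $\cO$-algebra in $\mathscr D$, and so is $A\wedge F$ for any ring $A$.

\begin{lemma}\label{ring}
To each Euler functor $F$ one can naturally associate a ring $B(F)$ with the following properties.
\begin{enumerate}
\item For any ring $A$, the space of ring maps $B(F)\to A$ is naturally equivalent to the space of maps of commutative $\cO$-algebras $\cJ\to A\wedge F$.
\item The unit of $B(F)$ lies in a natural cofiber sequence of spectra
\[ F(\C)^{-1}\xrightarrow{\ e^\vee\ }\bS_p\lra B(F), \]
where $e^\vee$ is the dual of $e:\bS_p\to F(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetric monoidal functor $U\mapsto F(U)^{-1}$ extends to the colimit preserving symmetric monoidal functor
\[ \Lambda(X)=\colim_{V\in\V}\,X(V)\wedge F(V)^{-1} \]
on $\mathscr D$. Its right adjoint is $A\mapsto A\wedge F$, and the adjunction passes to commutative algebras. So $e:\cO\to F$ is adjoint to a ring map $\Lambda\cO\to\bS_p$. Define $B(F)$ as the pushout of rings
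\[ B(F)=\Lambda\cJ\wedge_{\Lambda\cO}\bS_p. \]
Property (1) follows from the adjunction.

For (2), let $I$ be the fiber of the $\cO$-module map $\cO\to\cJ$. Then $I(V)=\Sigma^\infty_+S(V)$, where $S(V)$ is the unit sphere, and $\cO$ acts through the inclusions $S(V)\subseteq S(W\oplus V)$. Let $Y=\Sigma^\infty_+\Map_\V(\C,-)$. The point $1\in S(\C)$ gives a map $Y\to I$, hence an $\cO$-module map $\cO\circledast Y\to I$. Both sides vanish at the zero vector space. At $\C^n$ with $n\geq1$, this map is $\Sigma^\infty_+$ of the orbit map
\[ \U(n)/\U(n-1)\lra S(\C^n), \]
so it is an equivalence. We obtain a cofiber sequence of $\cO$-modules
\[ \cO\circledast Y\lra\cO\lra\cJ, \]
which does not involve $F$. Apply $\Lambda$ and extend scalars along $\Lambda\cO\to\bS_p$. The result is a cofiber sequence $\Lambda Y\to\bS_p\to B(F)$. Here $\Lambda Y=F(\C)^{-1}$, and the first map is adjoint to $Y\to\cO\to F$, so it is $e^\vee$.
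\end{proof}

\noindent
We want a ring map $B(F)\to\bS_p$, and the next lemma will produce one from symmetry. For a ring $B$ with an action of $T$, let $d$ be the operator of degree one on $H_*B$ given by the fundamental class of $T$. Let $\overline B$ denote $B$ with the action pulled back along $z\mapsto z^{-1}$.

\begin{lemma}\label{augment}
Let $B$ be a bounded below ring with a $T$-action. Suppose that $H_*B$ has a basis $1,y$ with $y$ of degree $-1$ and $dy=1$. Then a $T$-equivariant ring equivalence $\tau:\overline B\to B$ determines a homotopy class of ring maps $B\to\bS_p$.
\end{lemma}

\begin{proof}
The group $T\times T$ acts on $B\wedge B$, and multiplication $B\wedge B\to B$ is equivariant for the diagonal subgroup $\Delta$. Its adjoint is a $T\times T$-equivariant ring map
\[ \gamma:B\wedge B\lra\Coind_\Delta^{T\times T}B. \]
The underlying ring of the target is $C(T;B)$, and $\gamma$ is given by $b\wedge b'\mapsto(z\mapsto b\cdot zb')$. On homology, $\gamma$ is a map of free modules over the left factor $H_*B$. The target has basis $1,\epsilon$, where $\epsilon\in H_{-1}C(T)$ is dual to the fundamental class. We have
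\[ \gamma(1\otimes1)=1,\qquad\gamma(1\otimes y)=y\pm(dy)\epsilon=y\pm\epsilon. \]
So $\gamma$ is an equivalence. Coinducing the unit of $B$ and composing with $\gamma^{-1}$ gives a $T\times T$-equivariant ring map
\[ C\big((T\times T)/\Delta\big)\lra B\wedge B. \]
Now restrict the action along $z\mapsto(z,z^{-1})$. The source becomes $C(T/\mu_2)$, where $\mu_2=\{\pm1\}$, and the target becomes $B\wedge\overline B$. Composing with $1\wedge\tau$ and multiplying yields a $T$-equivariant ring map
\begin{equation}\label{c}
c:C(T/\mu_2)\lra B.
\end{equation}
A suitable generator $\epsilon'$ of $H_{-1}C(T/\mu_2)$ satisfies $d\epsilon'=2$. Since $c$ is unital and commutes with $d$, it follows that $c(\epsilon')=2y$.

If $p$ is odd, then $c$ is an equivalence, and we compose $c^{-1}$ with evaluation at the identity coset. The case $p=2$ is completed in Appendix \ref{two}.
\end{proof}

\begin{thm}\label{recognition}
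Let $F$ be a self-conjugate Euler functor that is standard on lines. Then there is a canonical homotopy class of equivalences of Euler functors $f:\cJ\to F$.
\end{thm}

\begin{proof}
For a line $\ell\in\B T$, let $F_\ell$ be the Euler functor $F(\ell\otimes-)$. The family $\ell\mapsto B(F_\ell)$ is an action of $T$ on the ring $B=B(F)$. By Lemma \ref{ring}(2), $B(F_\ell)$ is dual to the fiber of $e:\bS_p\to F(\ell)$. Since $F$ is standard on lines, this fiber is $\Sigma^\infty_+S(\ell)$, naturally in $\ell$. So $B$ is equivalent to $C(T)$ as a spectrum with $T$-action under $\bS_p$. In particular, $B$ is bounded below and $H_*B$ is as in Lemma \ref{augment}.

Precomposition with $D$ is an equivalence that fixes $\cO$ and $\cJ$. By Lemma \ref{ring}(1), it gives $B(F'\circ D)\simeq B(F')$, naturally in the Euler functor $F'$. Using the self-conjugacy of $F$, we get equivalences
\[ B(F_{\overline\ell})\simeq B\big((F\circ D)_{\overline\ell}\big)\simeq B(F_\ell\circ D)\simeq B(F_\ell), \]
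natural in $\ell$. This is an equivariant ring equivalence $\overline B\to B$.

Lemma \ref{augment} now provides a ring map $B\to\bS_p$. By Lemma \ref{ring}(1), this is a symmetric monoidal transformation $f:\cJ\to F$ under $\cO$. After identifying the two functors on $\B T$, the map $f_\C$ has degree one by Lemma \ref{degree}. Hence every $f_{\C^n}\simeq f_\C^{\wedge n}$ is an equivalence.
\end{proof}

\section{Group completion and the $p$-local stable Adams conjecture.}\label{final}

\noindent
It remains to identify $\psi$ with the Adams operation and to pass from $\bS_p$ to $\bS_{(p)}$. In this section spectra are not implicitly completed. Put $\uku_p=\ku^\wedge_p\times_{\mathrm H\Z_p}\mathrm H\Z$, whose zeroth space is $\Z\times\BU^\wedge_p$. Lemma \ref{extend} applies to the maps of zeroth spaces induced by
\[ \ku\lra\uku_{(p)}\lra\uku_p. \]
The operation $\psi^q$ on $\ku_{(p)}$ is the identity on $\pi_0$, so it acts on $\uku_{(p)}$. All we use about it is that it takes $L$ to $L^{\otimes q}$.

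\begin{lemma}\label{rigid}
Two maps $\ku\to\uku_p$ whose restrictions along $L:\Sigma^\infty_+\B T\to\ku$ are homotopic are themselves homotopic. The homotopy is unique up to homotopy.
\end{lemma}

\begin{proof}
The space $\Map(\ku,\uku_p)$ is a union of components of $\Map(\ku,\KU^\wedge_p)$. So it suffices to show that $(\KU^\wedge_p)^0(Z)$ and $(\KU^\wedge_p)^{-1}(\ku)$ vanish, where $Z$ is the cofiber of $L$.

Write $K_*$ for mod $p$ K-homology. It vanishes on bounded above spectra, so $K_*\ku=K_*\KU$. We use the computation of $\KU_*\KU$ \cite{AHS} in its usual mod $p$ form. The groups $K_*\B T$ and $K_*\KU$ vanish in odd degrees, and $K_0\B T\to K_0\KU$ is the restriction of continuous $\F_p$-valued functions from $\Z_p$ to $\Z_p^\times$. This map is onto. Hence $K_0Z=0$ and $K_{-1}\ku=0$.

If $K_iX=0$, then the dual group $(\KU/p)^iX$ vanishes. So $(\KU^\wedge_p)^iX$ is both $p$-divisible and Ext-$p$-complete, and therefore zero.
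\end{proof}

\begin{thm}\label{main}
Let $p$ and $q$ be distinct primes. The $J$-homomorphism $\Z\times\BU_{(p)}\to\Pic^{ev}\bS_{(p)}$ underlies a map of spectra $\underline J$ with $\underline J\circ\psi^q\simeq\underline J$. There is a canonical factorization
\[
\xymatrix{
\uku_{(p)}\ar[r]^-{\underline J}\ar[d] & \pic^{ev}\bS_{(p)} \\
\uku_{h\psi^q}\ar[ur]_-{\underline J_q} & }
\]
through the homotopy coequalizer of $\psi^q$ and the identity. The map $\underline J_q$ takes a generator of $\pi_1\uku_{h\psi^q}=\Z$ to $q\in\Z_{(p)}^\times=\pi_1\pic^{ev}\bS_{(p)}$.
\end{thm}

\begin{proof}
One-point compactification is an $E_\infty$-map $\V\to\Pic^{ev}\bS_{(p)}$, so it defines a map of spectra $\ku\to\pic^{ev}\bS_{(p)}$. By Lemma \ref{extend}, this extends uniquely to a map $\underline J$ on $\uku_{(p)}$, and further to a map $J_p$ on $\uku_p$. By the same lemma, $\Omega^\infty\underline J$ is the classical $p$-local $J$-homomorphism. Let $\kappa:\pic^{ev}\bS_{(p)}\to\pic^{ev}\bS_p$ be the map that completes spheres.

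\smallskip
\noindent
{\bf Step 1: the homotopy over $\bS_p$.}
By Lemma \ref{extend}, the Euler functor $\cJ$ and the canonical map $\V\to\Omega^\infty\uku_p$ extend uniquely to $E_\infty$-maps
\[ \widehat\cJ:\widehat\V\lra\cP,\qquad j:\widehat\V\lra\Omega^\infty\uku_p. \]
Uniqueness gives $\widehat\cJ\widehat D\simeq\widehat\cJ$. It also shows that $\widehat\cJ$ becomes $\kappa J_p\,j$ when $e$ is forgotten.

Consider the Euler functor $F=\widehat\cJ\psi\iota$. By Corollary \ref{psi} it is self-conjugate:
\[ FD\simeq\widehat\cJ\psi\widehat D\iota\simeq\widehat\cJ\widehat D\psi\iota\simeq F. \]
Its restriction to $\B T$ is $S^{L^{\otimes q}}$ with the usual Euler class. The fiberwise map $v\mapsto v^{\otimes q}$ is a $p$-adic equivalence $S^L\to S^{L^{\otimes q}}$ that commutes with $e$, so $F$ is standard on lines. Theorem \ref{recognition} gives an equivalence $f:\cJ\to F$.

The $E_\infty$-map $j\psi\iota$ defines a map $\ku\to\uku_p$ taking $L$ to $L^{\otimes q}$. By Lemma \ref{rigid}, it is homotopic, uniquely, to the composite
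\[ \ku\lra\uku_{(p)}\xrightarrow{\ \psi^q\ }\uku_{(p)}\lra\uku_p. \]
So on forgetting $e$, the functors $\cJ$ and $F$ become the restrictions to $\V$ of $\kappa\underline J$ and $\kappa\underline J\psi^q$. By group completion and Lemma \ref{extend}, $f$ determines a homotopy of maps of spectra
\[ h:\kappa\underline J\simeq\kappa\underline J\psi^q. \]

\smallskip
\noindent
{\bf Step 2: its degree.}
Let $x\in\Z\times\BU_{(p)}$ be the point given by $\C$. Its component is simply connected, so there is a unique homotopy class of paths $\lambda$ from $\psi^qx$ to $x$. This identifies $\underline J\psi^q(x)$ with $\underline J(x)=\Sigma^2\bS_{(p)}$. The path from $\psi\iota(\C)$ to $\iota(\C)$ in $\B T^\wedge_p$ induces the same identification after completion, because $\BU^\wedge_p$ is simply connected too. With this identification, $h(x)=f_\C$ is a fiber of the map $f:S^L\to S^{L^{\otimes q}}$. By Lemma \ref{degree}, it has degree $q$.

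\smallskip
\noindent
{\bf Step 3: the homotopy over $\bS_{(p)}$.}
The map $\kappa$ is the inclusion $\Z_{(p)}^\times\subset\Z_p^\times$ on $\pi_1$ and an isomorphism on all other homotopy groups. Its cofiber is therefore $\Sigma\mathrm H\Gamma$, with $\Gamma=\Z_p^\times/\Z_{(p)}^\times$. The map from the sphere spectrum to $\uku_{(p)}$ given by $x$ has $1$-connected cofiber, so it induces an equivalence on spaces of maps into $\Sigma\mathrm H\Gamma$. Hence evaluation at $x$ gives a pullback square
\[
\xymatrix{
\Map(\uku_{(p)},\pic^{ev}\bS_{(p)})\ar[r]^-{\kappa}\ar[d] & \Map(\uku_{(p)},\pic^{ev}\bS_p)\ar[d] \\
\Pic^{ev}\bS_{(p)}\ar[r]^-{\kappa} & \Pic^{ev}\bS_p. }
\]
Since $q\in\Z_{(p)}^\times$, the path $h(x)$ lifts uniquely to a path from $\underline J(x)$ to $\underline J\psi^q(x)$. So $h$ lifts uniquely to a homotopy $\underline J\simeq\underline J\psi^q$. Together with $\underline J$, this homotopy defines $\underline J_q$. No choice other than $\sigma$ has been made.

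\smallskip
\noindent
{\bf Step 4: the fundamental group.}
The spectrum $\uku_{h\psi^q}$ is the cofiber of $\psi^q-1$. Since $\pi_1\uku_{(p)}=0$ and $\psi^q$ is the identity on $\pi_0$, the boundary map $\pi_1\uku_{h\psi^q}\to\pi_0\uku_{(p)}=\Z$ is an isomorphism. The tautological path from $x$ to $\psi^qx$ in the coequalizer, followed by $\lambda$, is a loop with boundary $\pm[x]$, hence a generator. Its image under $\underline J_q$ is the self-equivalence of $\Sigma^2\bS_{(p)}$ considered in Step 2, which has degree $q$.
\end{proof}

\appendix

\section{The augmentation at the prime two}\label{two}

\noindent
We finish the proof of Lemma \ref{augment} for $p=2$. The map $c$ of \eqref{c} is no longer an equivalence, because a reflection of the circle has two fixed points. We show that they form a quadratic Galois extension of $\bS_2$, and then descend from it. For a ring automorphism $g$ of $R$, write $R^{hg}$ for the homotopy equalizer of $g$ and the identity.

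\medskip
\noindent
Put $A=C(T/\mu_2)$. Evaluation at the identity coset is a $\mu_2$-equivariant ring map $A\to\bS_2$. So
\[ R=B\wedge_A\bS_2 \]
is a ring with an action of $\mu_2$, whose generator we call $g$. The cofiber of the unit of $A$ is $\Sigma^{-1}\bS_2$. Every layer of the skeletal filtration of the bar construction for $R$ is therefore equivalent to $B$, and $R$ is bounded below.

\begin{lemma}\label{coind}
The natural ring map $B\to\Coind_{\mu_2}^TR$ is an equivalence. In particular, $B\simeq R^{hg}$.
\end{lemma}

\begin{proof}
On underlying spectra, $\Coind_{\mu_2}^T$ is the limit of a local system on the circle $T/\mu_2$. For $R$, the monodromy is $g$ and the limit is $R^{hg}$.

Consider the natural map $M\to\Coind_{\mu_2}^T(M\wedge_A\bS_2)$, for any $A$-module $M$ in spectra with $T$-action. The circle is a finite complex, so a limit over it commutes with colimits and with smashing by any spectrum. Thus both sides preserve colimits in $M$, and the map is an equivalence for free modules $M=A\wedge N$. It follows that it is an equivalence for all $M$. Take $M=B$.
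\end{proof}

\begin{lemma}\label{quadratic}
The homology of $R$ is concentrated in degree zero. The ring $H_0R$ is $\F_2\times\F_2$ or $\F_4$, and $g$ is its nontrivial automorphism.
\end{lemma}

\begin{proof}
The operator $N=g-1$ on $H_*R$ satisfies $N^2=g^2-1=0$. Lemma \ref{coind} gives exact sequences
\[ H_iB\lra H_iR\xrightarrow{\ N\ }H_iR\lra H_{i-1}B. \]
If $H_iR\neq0$, then $N$ has nonzero kernel and cokernel in degree $i$. Both $H_iB$ and $H_{i-1}B$ are then nonzero, which forces $i=0$. Moreover, the kernel of $N$ on $H_0R$ is spanned by $1$, and $R\neq0$ because $B\neq0$.

If $N$ were zero, the unit $\bS_2\to R$ would be an equivalence. Its coinduction $c$ would be one too, contradicting $c(\epsilon')=2y=0$. So $H_0R$ has a basis $1,a$ with $g(a)=a+1$. The element $a\,g(a)=a^2+a$ is invariant, so it is $0$ or $1$. These are the two cases listed.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{augment}]
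By Lemma \ref{quadratic}, $R$ is a free $\bS_2$-module of rank two, and $\pi_0R/2=H_0R$ is separable. So $R$ is an \'etale $\bS_2$-algebra. The functor $\pi_0$ is an equivalence from \'etale $\bS_2$-algebras to \'etale $\Z_2$-algebras \cite[Theorem 7.5.0.6]{Lu}. Hence every finite separable $\F_2$-algebra $k$ has a functorial lift $\bS_2(k)$, and $R\simeq\bS_2(H_0R)$ compatibly with $g$.

If $H_0R=\F_2\times\F_2$, we compose $B\to R=\bS_2\times\bS_2$ with a projection. The two projections give homotopic maps, since $B\to R$ equalizes $g$ and the identity.

If $H_0R=\F_4$, let $W$ be the $2$-completed colimit of the rings $\bS_2(k)$ over the finite subfields $k\subset\overline\F_2$. Frobenius induces an automorphism $\varphi$ of $W$. We have $H_*W=\overline\F_2$, on which $\varphi-1$ is onto with kernel $\F_2$. So the unit $\bS_2\to W^{h\varphi}$ is an equivalence. An embedding of $H_0R$ in $\overline\F_2$ gives a map $R\to W$ that intertwines $g$ and $\varphi$, and hence a ring map
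\[ B\simeq R^{hg}\lra W^{h\varphi}\simeq\bS_2. \]
The other embedding differs by $\varphi$, and so changes this map by a ring automorphism of $\bS_2$. As $\bS_2$ is the initial ring, the homotopy class is the same.
\end{proof}

\end{document}
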